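\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\Fp}{\overline{\mathbb F}_p}
\renewcommand{\P}{\mathbb P}\newcommand{\SF}{\mathbf F}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\Sy}{\mathfrak S}\newcommand{\one}{\mathbf 1}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Trop}{Trop}\DeclareMathOperator{\Num}{Num}

\title{Resolution of tropical singularities of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

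\begin{document}

\begin{abstract}
We prove that every tropicalization of an algebraic surface over $\Fp$ can be refined to one which is homologically smooth with rational coefficients, and in fact K\"ahler. Over any other algebraically closed field, the corresponding statement fails for every surface. For rational surfaces over $\Fp$, we obtain refinements which have weight one and are smooth with integral coefficients. We also show that the statement in all dimensions would imply Beilinson's conjecture on rational and numerical equivalence. The main construction removes from the surface a dense family of curves defined over a large finite field, and Poincar\'e duality is deduced from the expansion of their incidence graph.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Amini and Piquerez \cite{AP21} define a tropical fan to be smooth when all its star fans satisfy Poincar\'e duality, and they ask which algebraic varieties have a smooth tropicalization. A variety has many tropicalizations, each of which records only finitely many rational functions. We study the question in the form which takes all of them into account.

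\begin{question}\label{q:main}
For which varieties can every tropicalization be refined to a smooth one?
\end{question}

We answer this for surfaces over trivially valued algebraically closed fields.

\subsection{Smooth tropicalizations}
Two versions of smoothness are in use. A fan is \emph{$\Z$-smooth} if its weights are one and its star fans satisfy Poincar\'e duality with integral coefficients. This is the definition in \cite{AP21}. A weighted fan is \emph{$\Q$-smooth} if the duality holds with rational coefficients. Such fans are the \emph{tropical homology manifolds} of \cite{AP24a, AAPS}. A $\Q$-smooth fan with positive weights is \emph{K\"ahler} if, for a quasi-projective unimodular subdivision, the Chow rings of all star fans satisfy the hard Lefschetz theorem and the Hodge--Riemann relations. K\"ahler fans are the local models of tropical Hodge theory \cite{AP20}.

For a very affine variety $X$, we write $\Trop(X)$ for the tropicalization of $X$ in its intrinsic torus.

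\begin{defi}
A variety $Y$ \emph{has enough $\Q$-smooth tropicalizations} if every non-empty open subset of $Y$ contains a non-empty very affine open subset $X$ such that $\Trop(X)$ is $\Q$-smooth. The same definition applies to $\Z$-smoothness.
\end{defi}

If $Y$ is closed in a torus, an open subset $X$ as above gives a linear map $\Trop(X)\to\Trop(Y)$ of degree one \cite{ST08}. This map is a resolution of the singularities of $\Trop(Y)$, obtained by adding coordinates.

The mere existence of a $\Q$-smooth tropicalization imposes no condition. In general projective coordinates, any variety tropicalizes to a multiple of the Bergman fan of a uniform matroid, and this fan remembers only the degree and the dimension. The content of Question~\ref{q:main} is that prescribed functions and divisors must be retained.

\subsection{The resolution theorem}
Our main result is the following.

\begin{thm}[Resolution for surfaces]\label{thm:main}
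Let $Y$ be a surface over an algebraically closed field $k$. Then $Y$ has enough $\Q$-smooth tropicalizations if and only if $k$ is algebraic over a finite field. In that case, these tropicalizations are K\"ahler.
\end{thm}

The answer thus depends on the field alone. It contrasts with the situation for Bergman fans and quasilinear fans, whose realizations are rational varieties \cite{Sch21}. Over $\Fp$, abelian surfaces, K3 surfaces and surfaces of general type all have cofinal systems of K\"ahler tropicalizations.

\subsection{Integral coefficients}
For $\Z$-smoothness there is an obstruction which does depend on the surface. Denote by $\Num(S)$ the lattice of divisors modulo numerical equivalence.

\begin{thm}[Integral resolution]\label{thm:integral}
Let $S$ be a smooth projective surface over $\Fp$.
\begin{enumerate}
\item If $S$ is rational, it has enough $\Z$-smooth tropicalizations.
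\item If $S$ has enough $\Z$-smooth tropicalizations, then $\Num(S)$ is unimodular.
\end{enumerate}
\end{thm}

As in \cite{AP21}, the fans in (1) are not required to be saturated. Part (2), applied for instance to a supersingular K3 surface, shows that rational coefficients are necessary in Theorem~\ref{thm:main}.

\subsection{Higher dimensions}
We do not settle Question~\ref{q:main} in dimension three or more. The next statement shows what a positive answer would contain.

\begin{thm}\label{thm:higher}
Suppose that all varieties over $\Fp$ have enough $\Q$-smooth tropicalizations. Then Beilinson's conjecture holds: on smooth projective varieties over $\Fp$, rational and numerical equivalence agree with rational coefficients.
\end{thm}

\subsection{Related work}
The closest result is due to Jell \cite{Jel18}. Over a non-trivially valued field, he proves that a smooth projective curve of positive genus is a Mumford curve if and only if each of its tropicalizations has a locally matroidal refinement. The special role of $\Fp$ in tropical Poincar\'e duality for curves also appears in his work \cite{Jel17}.

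Aksnes \cite{Aks25} computes the tropicalization of the complement of a transverse arrangement of plane curves. He shows that it is $\Q$-smooth exactly when it is uniquely balanced along its rays. Section~\ref{sec:arr} gives a criterion of this kind which allows tangencies and arbitrary surfaces, and which involves a further global condition. Luxton and Qu \cite{LQ11} find sch\"on open subsets in characteristic zero. That property concerns the initial degenerations and does not make the fan smooth.

\subsection{The method}
We map the surface to $\P^3$ and remove a positive proportion of all its plane sections defined over a large field $\F_q$. Smoothness of the resulting fan amounts to the maximal rank of certain incidence matrices.

Along the rays, the matrices record the lines which meet a plane curve only in rational points. Such lines were used by Diem \cite{Die06} for index calculus, and are studied through monodromy in \cite{ADGMS}. We bound these matrices from below by the codegree method for quasi-random graphs \cite{CGW}. At the origin, we combine the bounds by a local-to-global argument modeled on Garland's \cite{Gar73}.

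\subsection{Organization of the paper}
Sections~\ref{sec:prel} and~\ref{sec:arr} reduce smoothness to linear algebra on an arrangement of curves. Section~\ref{sec:lines} contains the estimates over finite fields. The resolution is constructed in Section~\ref{sec:main}, and its integral version in Section~\ref{sec:rational}. Section~\ref{sec:obstr} treats the obstructions.

\subsection{Basic notations}
Varieties are integral. If $f$ is a function on points and $E=\sum m_xx$ is a divisor on a curve, we set $f(E)=\sum m_xf(x)$. A space $V$ of sections of a line bundle is \emph{$r$-very ample} if it surjects onto the sections over every subscheme of length $r+1$. We write $V(-E)$ for the subspace of sections vanishing on $E$. The norm $\|\cdot\|$ is the $\ell^2$-norm.

\section{Preliminaries}\label{sec:prel}

We recall the definitions and prove a smoothness criterion for two-dimensional fans.

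\subsection{Tropical fans and Poincar\'e duality}
Let $N$ be a lattice, and let $\Sigma$ be a rational fan of pure dimension $d$ in $N_\R$, with positive weights satisfying the balancing condition. For a cone $\sigma$, set
\[ \SF_a(\sigma)=\sum_{\eta\supseteq\sigma}\textstyle\bigwedge^a N_{\eta,\Q},\qquad \SF^a(\sigma)=\SF_a(\sigma)^\star, \]
where $N_{\eta,\Q}$ is the rational span of the cone $\eta$. The groups $H^\BM_{a,b}(\Sigma)$ are the homology of the cellular complex with terms $\bigoplus_{\dim\sigma=b}\SF_a(\sigma)$. They vanish for $b=0<d$.

Contraction with the fundamental class gives injective maps
\begin{equation}\label{eq:cap}
\SF^a(0)\longrightarrow H^\BM_{d-a,d}(\Sigma).
\end{equation}
Poincar\'e duality means that these maps are surjective and that $H^\BM_{a,b}(\Sigma)=0$ for $b\ne d$. For $d=1$, it holds exactly when the ray generators satisfy a unique linear relation up to scalars.

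Smoothness is invariant under subdivision. The rational Chow ring $A^\bullet(\Sigma)_\Q$ of a unimodular $\Q$-smooth fan satisfies Poincar\'e duality \cite{AP24a, AP24b}.

\subsection{Tropicalization}
Let $X$ be very affine, put $M=\mathcal O(X)^*/k^*$, and let $N$ be the dual lattice. The set $\Trop(X)\subseteq N_\R$ consists of the restrictions to $M$ of the real valuations of $k(X)$ trivial on $k$. If $\Sigma$ is a unimodular fan with this support, the closure $\overline X$ of $X$ in the toric variety $\P_\Sigma$ is proper. The degree map on the top Chow group of $\Sigma$ is integration over $\overline X$. See \cite{MS15, ST08}.

\subsection{A criterion in dimension two}
Let $\Sigma$ be simplicial of dimension two. Let $\Gamma$ be the graph whose vertices and edges are the rays and facets of $\Sigma$. We say that $\Sigma$ is \emph{normal} if the star fan of each ray satisfies Poincar\'e duality. A conewise linear function is \emph{locally linear} if, for each ray, it agrees with a linear form on all the cones containing that ray.

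\begin{prop}\label{prop:criterion}
Suppose that $\Sigma$ is normal, that $\Gamma$ is connected, that every locally linear function is linear, and that $\dim\SF_2(0)\geq b_1(\Gamma)$. Then $\Sigma$ is $\Q$-smooth.
\end{prop}

\begin{proof}
Only the duality at the origin has to be checked. Let $n_0$ and $n_1$ be the numbers of vertices and edges of $\Gamma$. By normality, a ray $\rho$ of valence $r$ has $\dim\SF_1(\rho)=r$ and $\dim\SF_2(\rho)=r-1$.

For $\SF_0$, we have $H^\BM_{0,1}=0$ and $H^\BM_{0,2}=H_1(\Gamma)$. The injection \eqref{eq:cap} into the latter group is onto by assumption. In particular $\dim\SF_2(0)=b_1(\Gamma)$.

For $\SF_2$, normality and connectedness give $H^\BM_{2,2}=\Q$. The Euler characteristic of the complex is $n_1-(2n_1-n_0)+b_1(\Gamma)=1$. Hence $H^\BM_{2,1}=0$.

For $\SF_1$, the Euler characteristic is $\dim\SF_1(0)$. It is therefore enough to prove that $\SF^1(0)\to H^\BM_{1,2}$ is onto. Choose generators $e_\rho$ of the rays, and write the component of the fundamental class on a facet $\sigma=\rho+\rho'$ as $w_\sigma\,e_\rho\wedge e_{\rho'}$. A two-chain is obtained by contracting each component with a linear form $\ell_\sigma$ on $\sigma$. It is a cycle if and only if, for each $\rho$,
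\[ \sum_{\sigma=\rho+\rho'}w_\sigma\bigl(\ell_\sigma(e_\rho)e_{\rho'}-\ell_\sigma(e_{\rho'})e_\rho\bigr)=0. \]
Modulo $e_\rho$, normality shows that $\ell_\sigma(e_\rho)$ does not depend on $\sigma$. So the $\ell_\sigma$ glue to a conewise linear function. The equation then says that this function respects the unique relation between $e_\rho$ and its neighbors. The function is thus locally linear, and hence linear.
\end{proof}

\section{Arrangements of smooth curves}\label{sec:arr}

In this section $k=\Fp$. We translate Proposition~\ref{prop:criterion} into conditions on intersection multiplicities.

\subsection{Statement of the criterion}
Let $S$ be a smooth projective surface, and let $D=\sum D_i$ be an ample simple normal crossing divisor. We assume that
\begin{equation}\label{eq:span}
\text{the $D_i$ span $\Num(S)_\Q$ even after any four of them are removed.}
\end{equation}
Let $\cC$ be a finite set of smooth irreducible curves on $S$ which contains the $D_i$. Suppose that the complement $X$ of these curves is very affine.

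For $x\in S(k)$, let $\cC_x$ be the set of curves of $\cC$ through $x$, and let $i_x(C,C')$ be the local intersection number. Among the points with $|\cC_x|\geq2$, declare $x$ and $y$ equivalent if $\cC_x=\cC_y$. We call the classes \emph{clusters}. A \emph{flag} is a pair $(Z,C)$ consisting of a cluster $Z$ and a curve $C\in\cC$ containing it. We view functions on clusters as functions on their points.

\begin{prop}\label{prop:arr}
The fan $\Trop(X)$ is $\Q$-smooth and K\"ahler provided that the following hold.
\begin{enumerate}
\item[(A)] For $x,y$ in the same cluster, the functions $i_x$ and $i_y$ on pairs of distinct curves are proportional.
\item[(B)] Let $C\in\cC$, and let $f$ be a $\Q$-valued function on the clusters in $C$. If there is $\alpha\in\Num(S)_\Q$ such that
\[ \sum_x f(x)\,i_x(C,C')=\alpha\cdot C'\qquad\text{for all }C'\neq C, \]
then $f$ is constant.
\item[(C)] Let $\phi$ be a $\Q$-valued function on flags. If there is $b\colon\cC\to\Num(S)_\Q$ such that
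\begin{equation}\label{eq:C}
\sum_x i_x(C,C')\bigl(\phi(x,C)-\phi(x,C')\bigr)=b(C)\cdot C'-b(C')\cdot C
\end{equation}
for all $C\ne C'$, then $\phi(x,C)=a(x)+\beta(C)$ for some functions $a$ on clusters and $\beta$ on $\cC$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{Description of the fan}
Numerically trivial line bundles over $\Fp$ are torsion. Therefore
\[ N_\Q=\Q^\cC/j\bigl(\Num(S)_\Q\bigr),\qquad j(\alpha)=\sum_C(\alpha\cdot C)\,e_C, \]
where $(e_C)$ is the standard basis. For a valuation $v$, let $v(C)$ be its value on a local equation of $C$ at the center of $v$. Then $\Trop(X)$ is the image of the set $\widehat\Sigma\subset\R^\cC$ of all vectors $(v(C))_C$.

A valuation whose center is not a point of a cluster gives a non-negative multiple of some $e_C$. Now let $x$ be a point of a cluster. With the convention $i_x(C,C)=\infty$, set
\[ u_x(C,t)=\sum_{C'\in\cC_x}\min\bigl(i_x(C,C'),t\bigr)e_{C'}\qquad(C\in\cC_x,\ t\geq1). \]
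These are exactly the vectors of the valuations centered at $x$ with $v(\mathfrak m_x)=1$.

To see this, choose $C\in\cC_x$ with $t=v(C)$ maximal. Take coordinates $(y,z)$ with $C=\{y=0\}$ and $v(z)=1$. Another curve $C'\in\cC_x$ has an equation $yg+z^ih$, where $i=i_x(C,C')$ and $h$ is a unit. Thus $v(C')=i$ if $i<t$, and $v(C')=t$ by maximality if $i\geq t$. Conversely, the monomial valuation with $v(y)=t$ and $v(z)=1$ gives $u_x(C,t)$.

The contact orders $i_x$ satisfy the ultrametric inequality. Let $t_0$ be their minimum on $\cC_x$. The points $u_x(C,t)$ with $t\geq t_0$ form a tree, as in the theory of the valuative tree \cite{FJ04}. Its root is $t_0\one_{\cC_x}$, where $\one$ denotes an indicator vector. The points with $t<t_0$ are multiples of the root.

The vertices of the tree are the points $u_x(C,t)$ with $t=i_x(C,C')$ for some $C'\ne C$ in $\cC_x$. At such a vertex, the set $\cB=\{C'' : i_x(C,C'')\geq t\}$ splits into at least two classes $\cB_1,\dots,\cB_r$ for the relation $i_x>t$. The outgoing edges have directions
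\begin{equation}\label{eq:dir}
\one_{\cB_1},\ \dots,\ \one_{\cB_r},\qquad\text{together with }-\one_\cB\text{ if }t>t_0.
\end{equation}
There is one unbounded edge for each $C\in\cC_x$, with direction $e_C$.

All points of the tree have support $\cC_x$ and smallest non-zero coordinate $t_0$. So they span distinct rays, and trees from different clusters span disjoint sets of rays. By (A), the cone over the tree depends only on the cluster of $x$. Hence $\widehat\Sigma$ is a simplicial fan. Its rays are spanned by the $e_C$ and by the vertices of the trees.

Each $\cC_x$ contains at most two of the $D_i$. By \eqref{eq:span}, the projection to $N_\R$ is injective on $\widehat\Sigma$ and on each subspace $\R^{\cC_x}$. We obtain a fan $\Sigma\simeq\widehat\Sigma$ with support $\Trop(X)$.

Contracting the bounded edges of the trees turns its graph $\Gamma$ into the incidence graph of clusters and curves. This graph is connected because $D$ is ample. The facets containing $e_C$ correspond to the flags $(Z,C)$. Such a facet spans the same plane as $e_C$ and
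\[ w_{Z,C}=\sum_{x\in Z}\sum_{C'\neq C}i_x(C,C')\,e_{C'}. \]
Note that
\begin{equation}\label{eq:j}
j(C)=(C\cdot C)\,e_C+\sum_{Z\subset C} w_{Z,C}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:arr}}
We check the hypotheses of Proposition~\ref{prop:criterion}. Normality at the vertices of the trees follows from \eqref{eq:dir}. Normality at $e_C$ is condition (B).

Let $f$ be locally linear, and let $\ell$ be the linear form on $\Q^\cC$ with $\ell(e_C)=f(e_C)$. On each tree, $f-\ell$ has slope zero along the unbounded edges. By \eqref{eq:dir} and local linearity, it has slope zero along all edges and vanishes at the root. Thus $f=\ell$ on $\widehat\Sigma$. Local linearity at $e_C$ and \eqref{eq:j} give $\ell(j(C))=0$ for all $C$. So $\ell$ descends to $N_\Q$.

Next, consider the map
\[ \phi\longmapsto\sum_{(Z,C)}\phi(Z,C)\,w_{Z,C}\wedge e_C\in\SF_2(0). \]
The kernel of $\bigwedge^2\Q^\cC\to\bigwedge^2N_\Q$ consists of the elements $\sum_C j(b(C))\wedge e_C$. Comparing the coefficients of $e_{C'}\wedge e_C$, we see that $\phi$ maps to zero exactly when \eqref{eq:C} holds for some $b$. By (C), such a $\phi$ is a coboundary on the incidence graph. Hence $\dim\SF_2(0)\geq b_1(\Gamma)$, and $\Sigma$ is $\Q$-smooth.

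Finally, replace $\Sigma$ by a quasi-projective unimodular subdivision. The form on $A^1(\Sigma)_\R$ is non-degenerate, and it is preserved by pullback to a resolution of $\overline X$. Ample classes have positive square. By the Hodge index theorem, the form has exactly one positive eigenvalue. This gives hard Lefschetz and the Hodge--Riemann relations at the origin. For the other star fans, they follow from the positivity of the weights. \qed

\section{Split lines on plane curves}\label{sec:lines}

This section provides the estimates which lead to conditions (B) and (C).

\subsection{Counting split fibers}
All curves and covers below vary in families of finite type which are fixed before $q$ is chosen. The constants in $O(\cdot)$ depend only on these families. So does a constant $\delta>0$, which we decrease when needed. We always take $q$ large. \emph{Rational} means defined over $\F_q$. A finite scheme is \emph{split} if it consists of reduced rational points.

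\begin{lemma}\label{lem:count}
Let $B$ be a smooth geometrically irreducible curve over $\F_q$.
\begin{enumerate}
\item A geometrically connected torsor over $B$ under a finite group $G$ has $q/|G|+O(\sqrt q)$ split fibers.
\item Let $Y_1,Y_2$ be finite \'etale covers of $B$, and let $b_0\in B(\F_q)$. There are at least $\delta q$ points $b\in B(\F_q)$ such that $Y_{i,b}\simeq Y_{i,b_0}$ over $\F_q$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the Weil bound to the torsor. For (2), the pairs of isomorphisms $Y_{i,b}\simeq Y_{i,b_0}$ form a finite \'etale cover of $B$ with a rational point. The component through that point is geometrically irreducible, and the Weil bound applies to it.
\end{proof}

\subsection{Monodromy of pencils}
An effective divisor on a smooth curve is \emph{simple} if one of its points has multiplicity two and all the others have multiplicity one. A simple fiber of a map to $\P^1$ of degree at least three forces the map to be separable. Its inertia group acts by a transposition, in every characteristic.

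A pencil on an irreducible curve is \emph{symmetric} if it has no base point and defines a separable cover of $\P^1$ whose geometric monodromy is the full symmetric group. The first part of the next lemma is a form of the uniform position principle; compare \cite{BH86}.

\begin{lemma}\label{lem:pencil}
Let $W$ be a $3$-very ample space of sections on a smooth irreducible projective curve $C$.
\begin{enumerate}
\item For every non-zero $z\in W$, a general pencil containing $z$ is symmetric and has a simple member.
\item The base point free pencils which are not symmetric have codimension at least two in the Grassmannian of pencils.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\dim\P W$. Let $\Delta\subset\P W$ be the set of divisors containing some $3x$ or $2x+2y$. Then $\dim\Delta\leq r-2$.

(1) The hyperplanes $W(-2x)+kz$, for $z(x)\neq0$, are not all equal, because $W(-2x)+W(-2y)=W$ for $x\ne y$. So their union is dense. A general pencil $\langle z,s\rangle$ therefore has a non-reduced member other than $z$. This member lies outside $\Delta$ for dimension reasons, so it is simple.

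Consider pairs $(x,y)$ of distinct points at which $z$ does not vanish. Send such a pair to the class of the linear form $s\mapsto(s/z)(x)-(s/z)(y)$. This map to $\P W^\star$ has finite fibers, since any four points of $C$ impose independent conditions. By Bertini's irreducibility theorem \cite[Th.~6.3]{Jou83}, the preimage of a general hyperplane is irreducible. Thus the monodromy of $s/z$ is $2$-transitive. It contains a transposition, so it is the full symmetric group.

(2) Take a base point free pencil which avoids $\Delta$. Its map $f$ is separable, for otherwise all members would lie in $\Delta$. It is ramified, so it has a simple fiber. If $f=g\circ h$ with both degrees at least two, the fiber over a branch point of $g$ would lie in $\Delta$. Hence the monodromy is primitive and contains a transposition, and the pencil is symmetric.

So the pencils in (2) meet $\Delta$. By (1), those through a given point of $\Delta$ form a set of dimension at most $r-2$. The total dimension is at most $2r-4$, while the Grassmannian has dimension $2r-2$.
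\end{proof}

\subsection{Admissible plane curves}
Let $\nu\colon Z=\bigsqcup Z_i\to\P^2$ be the normalization of a reduced plane curve, with components of degrees $d_i$. We call $\nu$ \emph{admissible} if it is unramified and, for every $i$,
\begin{itemize}
\item no point of $\nu(Z)$ lies on all the tangent lines of $Z_i$, and
\item some tangent line $\Lambda$ of $Z_i$ has simple pullback $\nu^*\Lambda$ to the whole of $Z$.
\end{itemize}
Then $d_i\geq2$. A general tangent line of $Z_i$ has simple pullback and avoids any given finite subset of $\nu(Z)$.

Call $x\in Z$ \emph{full} if $\nu(x)$ is a smooth point of $\nu(Z)$ and the projection from $\nu(x)$ is separable with the largest possible geometric monodromy. For $x\in Z_i$, this group is the stabilizer $G_i$ of $x$ in $G=\prod_l\Sy_{d_l}$.

\begin{lemma}\label{lem:full}
If $\nu$ is admissible, all but finitely many points of $Z$ are full.
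\end{lemma}

\begin{proof}
Consider the monodromy of the family of all lines. It is $2$-transitive on the points of each component, since $Z_l\times Z_l$ is irreducible. The simple tangents give a transposition in each factor $\Sy_{d_l}$ acting trivially on the other components. So this monodromy is $G$.

Let $x$ be the generic point of $Z_i$. The arithmetic monodromy of the pencil through $\nu(x)$ is then $G_i$, and the geometric monodromy is a normal subgroup. If the $l$-th factor of $G_i$ is non-trivial, a general tangent of $Z_l$ has a reduced point on $Z_i$, and this point moves with the tangent. So the pencil contains such a tangent. The normal subgroup thus contains a transposition from each non-trivial factor, and equals $G_i$.
\end{proof}

\subsection{The expansion estimate}
Assume that $\nu$ is admissible and that all its geometric components are defined over $\F_q$. Fix a dense open subset $\Omega$ of the dual plane.

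Let $O=\bigsqcup O_i$ be the set of full rational points whose pencil of lines meets $\Omega$. It misses only $O(1)$ rational points of $Z$. Let $\cL$ be the set of lines $\Lambda\in\Omega(\F_q)$ such that $\nu^*\Lambda$ is split and supported in $O$.

\begin{prop}[Expansion of split lines]\label{prop:exp}
Let $f\colon O\to\R$.
\begin{enumerate}
\item If $Z$ is irreducible, then $\sum_{\Lambda\in\cL}f(\nu^*\Lambda)^2\geq\delta q\,\|f\|^2$.
\item If $f(\nu^*\Lambda)$ is the same for all $\Lambda\in\cL$, then $f$ is constant on each $O_i$.
\end{enumerate}
\end{prop}

\begin{proof}
For distinct $x,y\in O$, put $A(x,y)=1$ if the line joining them is in $\cL$. Put $A(x,y)=0$ in all other cases. Let $G_{ij}\subseteq G$ be the stabilizer of a point on $Z_i$ and another point on $Z_j$. Set $\kappa_i=1/|G_i|$ and $\kappa_{ij}=1/|G_{ij}|$.

By Lemma~\ref{lem:count}(1), every $x\in O_i$ lies on $n(x)=\kappa_iq+O(\sqrt q)$ lines of $\cL$. As $y$ varies in $Z_j$, the orderings, component by component, of the remaining points on the line $xy$ form a $G_{ij}$-torsor $P_x$ over an open subset of $Z_j$. It is geometrically connected because $x$ is full. Hence
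\[ \sum_{y\in O_j}A(x,y)=\kappa_{ij}q+O(\sqrt q). \]

We claim that $P_x\times_{Z_j}P_{x'}$ is geometrically connected for all but $O(q)$ pairs $(x,x')\in O_i^2$. Suppose that the $l$-th factor of $G_{ij}$ is non-trivial. For all but $O(1)$ points $x$, there is a line with simple pullback $x+y+2z+\cdots$, where $z\in Z_l$ and where $y\in Z_j$ is full. The inertia of $P_x$ at $y$ is a transposition in the $l$-th factor. Since $y$ is full, the line $x'y$ has reduced pullback for all but $O(1)$ points $x'$. For these, $P_{x'}$ is unramified at $y$. So the monodromy of the product contains an element $(\tau,1)$ for a transposition $\tau$ in each non-trivial factor. It also surjects onto both copies of $G_{ij}$. This proves the claim.

For these pairs we obtain
\[ \sum_{y\in O_j}A(x,y)A(x',y)=\kappa_{ij}^2q+O(\sqrt q). \]
Let $E$ be the matrix $(A(x,y)-\kappa_{ij})$ on $O_i\times O_j$. All but $O(q)$ entries of $EE^t$ are $O(\sqrt q)$, and the others are $O(q)$. Thus $\operatorname{tr}\bigl((EE^t)^2\bigr)=O(q^3)$, and $E$ has operator norm $O(q^{3/4})$.

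Let $f_i$ be the restriction of $f$ to $O_i$, and let $\sigma_i$ be the sum of its values. Expanding the squares gives
\begin{equation}\label{eq:gram}
\sum_{\Lambda\in\cL}f(\nu^*\Lambda)^2=q\sum_i\kappa_i\|f_i\|^2+\sum_{i,j}\kappa_{ij}\sigma_i\sigma_j+O(q^{3/4})\|f\|^2 .
\end{equation}
This proves (1).

For (2), subtract the mean of $f$ on each $O_i$, so that all $\sigma_i$ vanish. The sums $f(\nu^*\Lambda)$ still have a common value $c$, and
\[ |\cL|\,c=\sum_xn(x)f(x)=O(q)\|f\|. \]
Since $|\cL|\geq\delta q^2$, the left side of \eqref{eq:gram} is $|\cL|c^2=O(1)\|f\|^2$. The right side is at least $\delta q\|f\|^2$. So $f=0$.
\end{proof}

\section{Construction of the resolution}\label{sec:main}

We now prove the existence part of Theorem~\ref{thm:main}. Let $k=\Fp$, and let $U$ be a non-empty open subset of a surface.

\subsection{The model}
After shrinking $U$, resolution of singularities lets us write it as the complement of a simple normal crossing divisor in a smooth projective surface $S$. Fix a very ample line bundle $A$. We enlarge the divisor in three steps.
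\begin{itemize}
\item Add the zero loci of a general basis $t_0,\dots,t_n$ of $H^0(S,A)$.
\item Add general very ample curves until \eqref{eq:span} holds.
\item Add one more general curve so that the resulting divisor $D$ is the divisor of a section $s_0$ of $L=A^{\otimes m}$, with $m\geq6$.
\end{itemize}
The divisor $D$ has simple normal crossings. We call its singular points \emph{corners}, and write $\widetilde D=\bigsqcup D_i$. The space $V=H^0(S,L)$ is $6$-very ample. Set $e=L\cdot L$. We only use fields $\F_q$ over which $S$, $L$, $s_0$, the $D_i$ and the corners are defined.

A general $s=(s_1,s_2,s_3)\in V^3$ defines a finite morphism
\[ \pi=(s_0:s_1:s_2:s_3)\colon S\to\P^3. \]
For a plane $H$, put $C_H=\pi^*H$. Let $H_\infty$ be the plane with $C_{H_\infty}=D$. The complement of $D$ and finitely many curves $C_H$ is a principal open subset of $\{t_0\cdots t_n\neq0\}$. It is therefore very affine, and it is contained in $U$.

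\subsection{Good planes}
Call a plane $H\neq H_\infty$ \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] The curve $C_H$ is smooth, hence irreducible, and is transverse to each $D_i$.
\item[(G2)] The map $C_H\to H$ is the normalization of a nodal curve with no node on $H_\infty$.
\item[(G3)] Some line of $H$ has simple pullback to $C_H$.
\item[(G4)] For every point $P\in\pi(C_H)$, the lines through $P$ cut out a symmetric pencil on $C_H$ once the points above $P$ are removed.
\end{enumerate}
For a good plane, $C_H\to H$ is admissible, and every point which is not above a node is full.

Goodness is an open condition on $(s,H)$. This is standard for (G1)--(G3). For (G4), let $x\in C_H$. The condition at $\pi(x)$ is equivalent to the following: a general line through $\pi(x)$ has reduced pullback, and the monodromy on its $e-1$ points other than $x$ contains a conjugate of $\Sy_{e-2}$. Indeed, this group is transitive if $\pi(x)$ is a smooth point, and it fixes the other branch if $\pi(x)$ is a node.

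In a smooth family with geometrically connected fibers, the geometric monodromy of a finite \'etale cover is constructible and can only decrease under specialization \cite[Th.~8.18.2]{Kat90}. So the reformulated condition is open in $(s,H,x)$. We conclude by the properness of $C_H$.

\begin{lemma}\label{lem:general}
For general $s$, the following hold.
\begin{enumerate}
\item Every corner lies on $C_H$ for some good plane $H$.
\item The map $\nu\colon\widetilde D\to H_\infty$ is admissible. For every corner $x_0$, the pencil of lines through $\pi(x_0)$ has as geometric monodromy the full product of symmetric groups on the points not above $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a corner $x_0$. The pairs $(s,H)$ with $x_0\in C_H$ form an irreducible variety which dominates $V^3$. By openness, it is enough to find one good pair.

Choose $s_3$ whose divisor $C$ is smooth, passes through $x_0$, and is transverse to each $D_i$. Let $H$ be the corresponding coordinate plane, let $W$ be the restriction of $V$ to $C$, and take $s_1,s_2$ general.

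The function $s_1/s_2$ is \'etale at the points of $C\cap D$ and separates them. On $C\setminus D$, we count conditions on $(s_1,s_2)$. A ramification point imposes two conditions and depends on one parameter. A triple point imposes four and depends on three. Two tangent branches impose three and depend on two. This gives (G2). Lemma~\ref{lem:pencil}(1) gives (G3).

We turn to (G4). For $x\in C\cap D$, the pencil at $\pi(x)$ is a general pencil of $W(-x)$ containing $s_0$. It is symmetric by Lemma~\ref{lem:pencil}(1). For $x\notin D$, it is spanned by
\[ z_i=s_i-(s_i/s_0)(x)\,s_0\qquad(i=1,2), \]
and $(s_1,s_2)\mapsto(z_1,z_2)$ is a linear surjection onto $W(-x)^2$.

By Lemma~\ref{lem:pencil}(2), failure of (G4) at a smooth point $\pi(x)$ imposes two conditions, while $x$ depends on one parameter. A node with branches $x,x'$ imposes the two conditions $z_1,z_2\in W(-x-x')$. Failure of (G4) there imposes a third, while $(x,x')$ depends on two parameters. So (G4) holds for general $s_1,s_2$.

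(2) For general $s$, the map $\nu$ is unramified and birational onto its image. Each component has three non-concurrent tangent lines, because $V$ is $5$-very ample.

Let $V'$ be $V$ or $V(-x_0)$. In the second case, we remove the base points above $x_0$ from all divisors. The sections of $V'$ which are non-reduced on $D_l$ form an irreducible hypersurface. These hypersurfaces are distinct: the sections vanishing doubly at a general point of $D_l$ still form a very ample system on each other component. So no member of a general pencil in $V'$ is non-reduced on two components.

By Lemma~\ref{lem:pencil}(1), such a pencil is symmetric on each $D_l$. For each $l$, it has a member which is simple on $\widetilde D$ with double point on $D_l$. Taking $V'=V$ gives admissibility. Taking $V'=V(-x_0)$ gives the statement on monodromy.
\end{proof}

Let $\Omega$ be the set of lines $H\cap H_\infty$ with $H$ good. It is a dense open subset of the dual plane of $H_\infty$. We say that $\Lambda\in\Omega(\F_q)$ is \emph{$D$-split} if its pullback to $\widetilde D$ is split.

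\subsection{The arrangement}
Choose $s\in V(\F_q)^3$ uniformly at random. Two distinct rational points of $S\setminus D$ have the same image under $\pi$ with probability $q^{-3}$. So the expected number of unordered pairs with the same image is $q/2+O(\sqrt q)$. By Markov's inequality, there are at most $3q/4$ such pairs with probability at least $1/3-o(1)$. The conclusions of Lemma~\ref{lem:general} hold with probability $1-O(1/q)$. We fix $s$ with both properties.

\begin{defi}
Let $\cF$ be the set of good rational planes $H$ such that all the points of $C_H\cap D$ are rational and no rational point of $C_H$ lies above a node. Let $\cC$ consist of the $D_i$ and of the $C_H$ for $H\in\cF$.
\end{defi}

\begin{lemma}\label{lem:many}
\begin{enumerate}
\item Every $D$-split line lies in a plane of $\cF$. Every corner lies on some $C_H$ with $H\in\cF$.
\item A rational line which lies in one plane of $\cF$ lies in at least $\delta q$ of them.
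\end{enumerate}
\end{lemma}

\begin{proof}
(1) All but $O(1)$ of the rational planes through a $D$-split line are good. If a rational point of $C_H$ lies above a node, the other branch is rational too. The node is then one of at most $3q/4$ points outside $H_\infty$. Each of these points lies in only one plane of the pencil. So at least $q/4-O(1)$ planes remain.

Every corner maps to a point of a $D$-split line, by Lemmas~\ref{lem:general} and~\ref{lem:count}(1).

(2) Let $B$ be the curve of good planes through the line. By (G1) and (G2), the points of $\widetilde D$ on $C_H$ and the branches at the nodes form two finite \'etale covers of $B$. Membership in $\cF$ depends only on their fibers as $\F_q$-schemes. Apply Lemma~\ref{lem:count}(2).
\end{proof}

It remains to check the hypotheses of Proposition~\ref{prop:arr} for $\cC$.

\subsection{Condition (A)}
By Lemma~\ref{lem:many}(1), every point $x$ of a cluster lies on some $C_H$ with $H\in\cF$. If $\pi(x)$ is rational, Lemma~\ref{lem:many}(2) shows that the planes of $\cF$ through $\pi(x)$ have no other common point. If $\pi(x)$ is not rational, then $x\notin D$. In that case $\pi(x)$ lies on a unique rational line $\Lambda$, and $\cC_x$ corresponds to the planes of $\cF$ containing $\Lambda$.

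There are therefore three types of clusters in a curve $C_H$:
\begin{enumerate}
\item[(I)] each rational point of $C_H$;
\item[(II)] the two conjugate points above each rational node;
\item[(III)] for each rational line $\Lambda\subset H$, the set of points above the non-rational points of $\Lambda$, if it is not empty.
\end{enumerate}
The clusters in $D$ are all of type (I).

Condition (A) is empty in type (I), and follows from conjugacy in type (II). In type (III), $i_x(C_H,C_{H'})$ is the length of $\pi^{-1}(\Lambda)$ at $x$. It does not depend on the pair $H,H'$, so (A) holds.

\subsection{Condition (B)}
Suppose first that $C=C_H$. After subtracting the constant $(\alpha\cdot L)/e$ from $f$, Lemma~\ref{lem:many}(2) gives $f(\pi^*\Lambda)=0$ for every rational line $\Lambda\subset H$.

All the rational points of $C_H$ are full. So $f$ vanishes in type (I), by Proposition~\ref{prop:exp}(1) applied to all lines of $H$. By (G4) and Lemma~\ref{lem:count}(1), a rational node lies on a rational line whose other points on $C_H$ are rational. So $f$ vanishes in type (II). A line carries at most one cluster of type (III), so $f$ vanishes in type (III) as well.

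For the components of $D$ we use the following lemma.

\begin{lemma}\label{lem:D}
Let $f_i\colon D_i(\F_q)\to\Q$ be functions, and let $f$ be the resulting function on $\widetilde D(\F_q)$. Suppose that $f(\nu^*\Lambda)$ is the same for all $D$-split lines. Then $f_i$ takes a constant value $c_i$ outside $O(1)$ points. Moreover, for every cluster $\{x\}$ in $D$,
\[ \sum_{i\,:\,x\in D_i}\bigl(f_i(x)-c_i\bigr)=0. \]
\end{lemma}

\begin{proof}
Proposition~\ref{prop:exp}(2) gives $f_i=c_i$ on $O_i$. The common value of the sums is then $\sum_id_ic_i$.

The point $\pi(x)$ lies on a $D$-split line. By Lemma~\ref{lem:count}(2), it lies on at least $\delta q$ of them. Choose one for which all the points of $\widetilde D$ not above $\pi(x)$ belong to $O$. By (G2), $x$ is the only point of $S$ above $\pi(x)$. The sum over this line gives the formula.
\end{proof}

Now let $C=D_i$, and let $f$ be as in (B). Extend it by zero to $\widetilde D(\F_q)$. By Lemma~\ref{lem:many}(1), its sum over every $D$-split line is $\alpha\cdot L$. Lemma~\ref{lem:D} applies with $c_j=0$ for $j\neq i$. It shows that $f$ is constant on the clusters in $D_i$.

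\subsection{Condition (C)}
Let $(\phi,b)$ satisfy \eqref{eq:C}. We write $H$ in place of $C_H$.

Adding $\beta(C)$ to $\phi(\cdot,C)$ amounts to adding $\beta(C)\,C$ to $b(C)$. We may therefore assume that $b(H)\cdot L=0$ for all $H\in\cF$. After subtracting a function on clusters, we may also assume that
\begin{equation}\label{eq:norm}
\sum_{H\in\cF,\ x\in C_H}\phi(x,H)=0\qquad\text{for every point $x$ of a cluster.}
\end{equation}
For distinct $H,H'\in\cF$, equation \eqref{eq:C} becomes
\begin{equation}\label{eq:rec}
\sum_xi_x(H,H')\,\phi(x,H)=\sum_xi_x(H,H')\,\phi(x,H').
\end{equation}
We first show that $\phi(x,H)=0$ for all $H\in\cF$.

For a rational line $\Lambda$, let $n_\Lambda$ be the number of planes of $\cF$ containing it. If $\pi(x)\in\Lambda$, set
\[ T(x,\Lambda)=\sum_{H\in\cF,\ H\supset\Lambda}\phi(x,H). \]
Suppose that $\pi(x)$ is rational. A rational plane through $\pi(x)$ contains $q+1$ rational lines through that point, and two such planes share exactly one. With \eqref{eq:norm}, this gives
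\begin{equation}\label{eq:plane}
\sum_{\Lambda\ni\pi(x)}T(x,\Lambda)^2=q\sum_H\phi(x,H)^2 .
\end{equation}

\subsubsection*{Type (I)}
Let $Q$ be the sum of $\phi(x,H)^2$ over all flags with $x$ rational and $H\in\cF$. Let $\mathcal S$ be the set of rational lines with $n_\Lambda>0$ and $\pi^{-1}(\Lambda)$ split. By \eqref{eq:rec}, for $\Lambda\in\mathcal S$ the number
\[ \Phi(\Lambda)=\sum_{x\in\pi^{-1}(\Lambda)}\phi(x,H) \]
does not depend on the plane $H\in\cF$ containing $\Lambda$. Apply Proposition~\ref{prop:exp}(1) in each plane of $\cF$ and add the inequalities. We get
\[ \sum_{\Lambda\in\mathcal S}n_\Lambda\Phi(\Lambda)^2\geq\delta q\,Q. \]

On the other hand, $n_\Lambda\Phi(\Lambda)$ is the sum of the $e$ numbers $T(x,\Lambda)$ with $x\in\pi^{-1}(\Lambda)$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:many}(2) and \eqref{eq:plane} give
\[ \sum_{\Lambda\in\mathcal S}n_\Lambda\Phi(\Lambda)^2\leq\frac e{\delta q}\sum_{x\text{ rational}}\ \sum_{\Lambda\ni\pi(x)}T(x,\Lambda)^2=\frac e\delta\,Q. \]
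For $q>e/\delta^2$, the two inequalities force $Q=0$.

\subsubsection*{Type (II)}
Fix a cluster $\{x,\bar x\}$. Consider the rational lines through $\pi(x)$, with $n_\Lambda>0$, whose preimage consists of $x$, $\bar x$ and rational points. By (G4) and Lemma~\ref{lem:count}(1), each plane of $\cF$ through $\pi(x)$ contains at least $\delta q$ of them.

By \eqref{eq:rec} and the previous step, $\phi(x,H)$ is the same for all planes of $\cF$ through such a line $\Lambda$. Hence
\[ T(x,\Lambda)^2=n_\Lambda\sum_{H\supset\Lambda}\phi(x,H)^2. \]
The left side of \eqref{eq:plane} is therefore at least $\delta^2q^2\sum_H\phi(x,H)^2$. For $q>1/\delta^2$, this forces $\phi(x,H)=0$.

\subsubsection*{Type (III)}
Equation \eqref{eq:rec} now says that $\phi(x,H)$ does not depend on $H$. It vanishes by \eqref{eq:norm}.

\subsubsection*{The components of $D$}
For $H\in\cF$, equation \eqref{eq:C} reduces to
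\[ \sum_{x\in D_l\cap C_H}\phi(x,D_l)=b(D_l)\cdot L-b(H)\cdot D_l. \]
Fix $i\neq j$. By \eqref{eq:span}, there is a relation $\sum_lr_lD_l=0$ in $\Num(S)_\Q$ with $r_i=1$ and $r_j=0$. Multiply the equation by $r_l$ and sum over $l$. The terms involving $b(H)$ cancel.

So the functions $f_l=r_l\,\phi(\cdot,D_l)$, extended by zero, satisfy the hypothesis of Lemma~\ref{lem:D}. The lemma gives $\phi(x,D_i)=c_i$ for each cluster $\{x\}$ in $D_i$ which either is not a corner or lies in $D_j$. The value $c_i$ does not depend on $j$. Letting $j$ vary, we find that $\phi(\cdot,D_i)$ is constant. This proves (C).

\subsection{End of the proof}
By Proposition~\ref{prop:arr}, the complement $X\subseteq U$ of the arrangement $\cC$ has a $\Q$-smooth and K\"ahler tropicalization. This proves the existence part of Theorem~\ref{thm:main}. \qed

\section{Integral resolution for rational surfaces}\label{sec:rational}

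We prove Theorem~\ref{thm:integral}(1). We may assume that the given open set $U$ is the complement of a curve in $\P^2$.

\subsection{Preparation of the curve}
We apply quadratic transformations, each time adding the three new lines to the removed curve. The first step is Noether's classical reduction to ordinary multiple points.

A transformation with three general centers creates only ordinary multiple points. After such a transformation, a general line through a given non-ordinary point $P$ is transverse to the curve away from $P$. The transformation centered at $P$ and two general points then replaces the germ at $P$ by its total transform under the blow-up of $P$. It adds only ordinary multiple points. By embedded resolution of curves, we reach a curve whose multiple points are all ordinary.

Apply one more transformation, with general centers $a,b,c$. The removed curve now consists of three lines and a curve with ordinary multiple points. Let $\nu\colon Z\to\P^2$ be the normalization of the latter. Lines correspond to conics through $a,b,c$, and we have the following properties.

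\begin{itemize}
\item \emph{Each component has a tangent with simple pullback.} Indeed, a general conic tangent to the old curve at a given smooth point cuts out a simple divisor.

\item \emph{No point of $\nu(Z)$ lies on all the tangents of a component.} For the three new multiple points, this holds because $a,b,c$ are general. For the image of any other point $x$, failure means that the pencil of conics through $a,b,c,x$ lies in a fixed proper closed subset of the conics through $x$. This imposes two conditions on $(a,b,c)$, while $x$ depends on one parameter.

\item \emph{No tangent to a branch at a multiple point passes through another multiple point.} At an old point, the tangent corresponds to a general conic tangent to the branch. At the new point coming from the line $bc$, it corresponds to the line joining $a$ to a point of the old curve on $bc$. The other two new points are similar.
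\end{itemize}
In particular, $\nu$ is admissible.

\subsection{The line arrangement}
By Lemma~\ref{lem:full}, only finitely many points of $Z$ are not full. Through the image of each of them, choose a line which is transverse to all branches there and whose other points on $Z$ are full. Take also the three lines above, and the tangents to all branches at the multiple points.

Choose $q$ large, so that these lines, their points on $Z$, and the components $Z_i$ are rational. Let $\mathcal A$ be the set of all rational lines whose pullback to $Z$ is supported on rational points. Let $X_0$ be the complement of $\mathcal A$. Every rational point of $Z$ lies on a line of $\mathcal A$ which is transverse at that point. So the curves $Z_i^\circ=Z_i\setminus Z_i(\F_q)$ are closed, smooth and pairwise disjoint in $X_0$.

For $x\in Z_i(\F_q)$, let $v_x$ be the vector given by the orders of vanishing at $x$ of the units of $X_0$. It is primitive, because of the transverse line through $x$.

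We claim that $\sum_xv_x=0$ is the only relation among these vectors. A relation is a function $f$ on $Z_i(\F_q)$ whose sum over $\nu^*\Lambda$ is the same for all $\Lambda\in\mathcal A$. Extend $f$ by zero to the other components. By Proposition~\ref{prop:exp}(2), after subtracting a constant on $Z_i$, we may assume that $f$ vanishes at all full points. The chosen transverse lines show that $f$ has sum zero on each fiber of $\nu$. The tangent to a branch $x$ at a multiple point then gives $f(x)=0$. This proves the claim.

Hence $\Trop(Z_i^\circ)$, taken in the torus of $X_0$, has weight one and a unique relation among its rays. Such a one-dimensional fan is $\Z$-smooth. The same remains true when more coordinates are added.

\subsection{Tropical modifications}
Set $X_i=X_{i-1}\setminus Z_i^\circ$. Its units are generated by those of $X_{i-1}$ and an equation $g$ of $Z_i^\circ$.

We show by induction that $\Trop(X_i)$ is $\Z$-smooth, and that $X_i$ has a simple normal crossing compactification whose cone complex maps isomorphically, with its integral structure, onto a unimodular fan. For $X_0$, the fan is a Bergman fan, and we use the wonderful compactification.

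Assume both properties for $X_{i-1}$, with fan $\Sigma$. After blowing up corners, we may assume that $\Sigma$ contains the rays of $\Delta=\Trop(Z_i^\circ)$. The vectors $v_x$ are primitive and distinct. So the closure of $Z_i^\circ$ avoids the corners and meets each boundary component at most once, transversally. Adding it to the boundary gives a simple normal crossing compactification of $X_i$.

Let $h$ be the conewise linear function on $\Sigma$ given by the orders of $g$ along the boundary components. By geometric tropicalization \cite{HKT, ST08}, $\Trop(X_i)$ is the union of the graph of $h$ and the upward vertical cones over $\Delta$, all with weight one. This is the tropical modification of $\Sigma$ along $\Delta$.

The modification of a $\Z$-smooth fan along a reduced $\Z$-smooth divisor is $\Z$-smooth \cite[\S10]{AP21}. This completes the induction. The last $X_i$ is contained in $U$, as required. \qed

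\section{Obstructions and further questions}\label{sec:obstr}

The remaining statements rest on the fact that sufficiently fine tropicalizations see any given line bundles.

\begin{lemma}\label{lem:see}
Let $A_1,\dots,A_r$ be line bundles on a smooth projective variety $S$. There is a non-empty open subset $U\subseteq S$ with the following property. For every very affine open $X\subseteq U$ and every sufficiently fine unimodular fan $\Sigma$ on $\Trop(X)$, the inclusion of $X$ extends to a morphism $\mu\colon\overline X\to S$, and each $\mu^*A_i$ is the restriction of a line bundle on $\P_\Sigma$.
\end{lemma}

\begin{proof}
We may assume that the $A_i$ are very ample. Choose a basis of sections of each, and let $U$ be the locus where none of these sections vanishes. The resulting maps from $X$ to projective spaces are monomial on the intrinsic torus. They extend to $\P_\Sigma$ when $\Sigma$ is fine enough.
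\end{proof}

\subsection{The ground field}
\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $k$ is not algebraic over a finite field. Take a smooth projective model of $Y$ and a smooth curve $C$ of positive genus on it. The group of $k$-points of the Jacobian of $C$ is not torsion \cite[Th.~10.1]{FrJ74}. So there are points $x,y\in C$ with $x-y$ of infinite order.

Let $S$ be the blow-up at $x$ and $y$, and identify $C$ with its strict transform. Apply Lemma~\ref{lem:see} to the line bundles of the two exceptional curves. Suppose that some very affine open $X\subseteq U\setminus C$ has a $\Q$-smooth tropicalization.

The strict transform of $C$ in $\overline X$ lies in the boundary. So it lies in the closure of the orbit of some ray $\rho$. The star fan of $\rho$ has a unique relation, so this orbit closure has Picard rank one. Hence $x$ and $y$ are proportional in $\operatorname{Pic}(C)_\Q$. They have the same degree, so $x-y$ is torsion. This is a contradiction.
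\end{proof}

\subsection{The intersection lattice}
\begin{proof}[Proof of Theorem~\ref{thm:integral}(2)]
Apply Lemma~\ref{lem:see} to generators of $\Num(S)$, and choose $X$ such that $\Sigma$ is $\Z$-smooth. Every divisor on a $\Z$-smooth fan is principal \cite[\S4]{AP21}. In other words, $A^1(\Sigma)\to A^1(\Sigma)^\star$ is surjective.

Let $\widetilde S$ be a resolution of $\overline X$. The image $\Lambda$ of $A^1(\Sigma)$ in $\Num(\widetilde S)$ is then a unimodular lattice containing $\Num(S)$. Now $\Num(S)$ is an orthogonal direct summand of $\Num(\widetilde S)$, and hence of $\Lambda$. So it is unimodular.
\end{proof}

\subsection{Algebraic cycles}
\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $\alpha$ be a numerically trivial class in the rational Chow ring of a smooth projective variety $S$. This ring is generated by Chern classes. Pullback to a flag bundle is injective and preserves numerical triviality. So we may assume that $\alpha$ is a polynomial in divisor classes.

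Apply Lemma~\ref{lem:see} to these classes, and choose $X$ such that $\Sigma$ is $\Q$-smooth. Then $\mu^*\alpha$ is the restriction of a class $\tilde\alpha\in A^\bullet(\Sigma)_\Q$. For every class $\beta$ of complementary degree, the projection formula gives
\[ \deg(\tilde\alpha\beta)=\deg\bigl(\alpha\cdot\mu_*(\beta\cap[\overline X])\bigr)=0. \]
By Poincar\'e duality, $\tilde\alpha=0$. Therefore $\alpha=\mu_*(\tilde\alpha\cap[\overline X])=0$.
\end{proof}

\subsection{Questions}
The following cases are left open.
\begin{itemize}
\item Does $\P^3$ over $\Fp$ have enough $\Q$-smooth tropicalizations?
\item Is unimodularity of $\Num(S)$ sufficient in Theorem~\ref{thm:integral}?
\item Does every tropicalization of a surface over $\mathbb C_p$, with its $p$-adic valuation, have a $\Q$-smooth refinement? Theorem~\ref{thm:main} supplies local models at the vertices, but we do not glue them here.
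\end{itemize}

\end{document}
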